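\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}

\title[The Beauville--Xiao bound in positive characteristic]{The Beauville--Xiao bound for the degree of the canonical map fails in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bound of Beauville and Xiao for the degree of the canonical map does not extend to positive characteristic. Over $\mathbb C$, a generically finite canonical map of a surface of general type has degree at most $9$ if $p_g\ge 30$ and at most $8$ if $p_g>132$.
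\smallskip

Let $p\neq 5$ be a prime. For every power $q\ge 8$ of $p$ we construct a minimal surface of general type in characteristic $p$ with these properties:
\begin{enumerate}
\item Its geometric genus is $2N$, where $N$ is the integer nearest to $q/5$.
\item Its canonical map is separable of degree $10$ onto a smooth rational normal scroll.
\end{enumerate}
\smallskip

Noether's formula bounds the degree by $12$ when $p_g\ge 36$. Hence, for $p\ne 5$, the largest degree that occurs with unbounded geometric genus is $10$, $11$ or $12$. The surfaces are quotients, by an involution, of $\mathbb Z_5\times\mathbb Z_5$ covers of $\mathbb P^1\times \mathbb P^1$ branched along lines and the graph of Frobenius.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this article is to decide whether the bounds of Beauville and Xiao for the degree of the canonical map of a surface of large geometric genus remain true in positive characteristic. We prove that both fail in every characteristic $p\neq 5$, even for separable canonical maps and however large the geometric genus is required to be.

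\smallskip
\noindent{\bf The degree of the canonical map.}

\noindent Let $X$ be a minimal surface of general type whose canonical map is generically finite of degree $d$. Over $\mathbb C$, Beauville \cite{Beauville} deduced from the Bogomolov--Miyaoka--Yau inequality that $d\le 9$ if $p_g\ge 30$, and Xiao \cite{Xiao} proved that $d\le 8$ if $p_g>132$. There are families with $d=8$ and unbounded $p_g$ (see \cite{Beauville}, \cite{Bin}). Thus $8$ is the largest degree that occurs for complex surfaces of arbitrarily large geometric genus. We refer to \cite{MLP} for a survey and to \cite{MLPP} for recent work on odd degrees.

\smallskip
Some of the theory of the canonical map does carry over to characteristic $p>0$. For instance, Liedtke \cite{Liedtke.canonical} extended Beauville's inequality for surfaces whose canonical image is a curve. He also found unbounded families with inseparable canonical map in characteristic $2$ (see \cite{Liedtke.uniruled}). The Bogomolov--Miyaoka--Yau inequality does not carry over (see e.g.\ \cite{Szpiro}, \cite{Easton}), although $K^2\le 32\chi$ holds by \cite{GSZ}.

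The failure of that inequality does not settle our question. A canonical map of degree greater than $8$ requires, besides a large $K^2$, that all the canonical forms factor through one cover of high degree. To our knowledge, no family with $d>8$ and unbounded $p_g$ was known in any characteristic.

\smallskip
\noindent{\bf Results in positive characteristic.}

\noindent Our main result is Theorem~\ref{thm.main}. Let $p\neq 5$ be a prime, let $q\ge 8$ be a power of $p$ and put $\lambda=t^q$. Consider the surface given, in the variables $t,x,u,v$, by
\[
u^5=\frac{\lambda^3\,x\,(x-1)^2}{(x-\lambda)^2},\qquad v^5=\frac{(x-1)(x-\lambda)}{x}.
\]
Let $X_q$ be the minimal model of its quotient by the involution
\[
(t,x,u,v)\longmapsto (t,\ \lambda/x,\ \lambda/u,\ v).
\]
We prove that $p_g(X_q)=2N$, where $N$ is the integer nearest to $q/5$, and that the canonical map of $X_q$ is separable of degree $10$.

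\smallskip
In the other direction, Noether's formula gives $d\le 12$ for $p_g\ge 36$ in every characteristic (see Proposition~\ref{prop.bound}). So, for $p\ne 5$, the number that replaces Xiao's $8$ is $10$, $11$ or $12$. We do not determine which of the three it is, and our construction does not apply to $p=5$.

\smallskip
\noindent{\bf Invariants and geography.}

\noindent The canonical image of $X_q$ is $\mathbb P^1\times\mathbb P^1$, embedded as a surface of minimal degree $p_g-2$. Hence $K^2\ge 10(p_g-2)$. Beauville's bound fails for $X_q$ once $q\ge 73$, and Xiao's once $q\ge 337$. Table~\ref{table1} lists, for some primes, the first surface beyond Xiao's threshold.

\begin{table}[!ht]
\caption{Some surfaces $X_q$ with $d=10$ and $p_g>132$.}\label{table1}
\renewcommand*{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $q$ & $p_g$ & lower bound for $K^2$ & upper bound for $9\chi$\\ \hline\hline
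$2$ & $512$ & $204$ & $2020$ & $1845$\\ \hline
$3$ & $729$ & $292$ & $2900$ & $2637$\\ \hline
$7$ & $343$ & $138$ & $1360$ & $1251$\\ \hline
$337$ & $337$ & $134$ & $1320$ & $1215$\\ \hline
\end{tabular}
\end{table}

\noindent{\bf The method and its antecedents.}

\noindent The function $t$ fibers $X_q$ in curves of genus $6$ that are \'etale cyclic covers, of degree $5$, of curves of genus $2$. Over $\mathbb C$, Albano and Pirola \cite[Section 4]{AlbanoPirola} found that such covers can vary while their Prym variety stays fixed. Our equations describe a family of this kind. Families with constant Prym variety were used to produce non birational canonical maps by Beauville and by Ciliberto, Pardini and Tovena (see \cite{CPT} and \cite[Section 3.1]{MLP}). Making invariants grow by Frobenius base change goes back to Szpiro \cite{Szpiro}.

\smallskip
The main point here is that the Prym part contributes no canonical forms, for any $q$. A $\mathbb Z_5\times\mathbb Z_5$ cover has six intermediate cyclic covers, and its canonical forms come from these (see \cite{Pardini}). In our case four of the six are rational surfaces, and a fifth becomes rational after dividing by the involution. For two of the four, the reason is the identity $t^q-1=(t-1)^q$. All the canonical forms of $X_q$ therefore come from the sixth, whose quotient is the genus $2$ fibration.

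\section{A bound valid in every characteristic}\label{section.bound}

In this section we fix our conventions and record the upper bound that replaces Beauville's.

\begin{setup}\label{setup}
{\bf Set-up and notation:} We work over an algebraically closed field $k$ of characteristic $p>0$.
\begin{enumerate}
\item A \emph{function field} is a finitely generated extension $M$ of $k$ of transcendence degree $2$. A \emph{model} of $M$ is a smooth projective surface with function field $M$.
\item For a minimal surface of general type $X$, we write $p_g=h^0(\omega_X)$ and we denote by $\varphi$ the canonical map and by $\Sigma$ its image. If $\Sigma$ is a surface, the \emph{degree} of $\varphi$ is $d=[k(X):k(\Sigma)]$.
\end{enumerate}
\end{setup}

\begin{definition}
We denote by $d_\infty(k)$ the largest integer $d$ for which there exist minimal surfaces of general type over $k$ with canonical map of degree $d$ and arbitrarily large $p_g$.
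\end{definition}

\noindent The corresponding number for $\mathbb C$ is $8$. The next proposition shows that $d_\infty(k)$ is finite. Its proof is Beauville's argument, with Noether's formula, used as in \cite{BombieriMumford}, in place of the Bogomolov--Miyaoka--Yau inequality.

\begin{prop}\label{prop.bound}
Let $X$ be a minimal surface of general type whose canonical map is generically finite of degree $d$. Then
\begin{equation}\label{eq.bound}
d\,(p_g-2)\ \le\ K_X^2\ \le\ 12p_g+9-8h^1(\mathcal O_X).
\end{equation}
In particular, $d\le 12$ if $p_g\ge 36$.
\end{prop}

\begin{proof}
Since $K_X$ is nef, $K_X^2\ge d\deg\Sigma$. Since $\Sigma$ spans $\mathbb P^{p_g-1}$, we have $\deg\Sigma\ge p_g-2$. This gives the first inequality.

\smallskip
\noindent In terms of $\ell$-adic Betti numbers, Noether's formula reads
\[
12\,(1-h^1(\mathcal O_X)+p_g)=K_X^2+2-2b_1+b_2 .
\]
The second inequality follows, because $b_1=2\dim \mathrm{Pic}^0X\le 2h^1(\mathcal O_X)$ and $b_2\ge 1$. Finally, if $d\ge 13$, then \eqref{eq.bound} yields $13(p_g-2)\le 12p_g+9$, that is, $p_g\le 35$.
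\end{proof}

\section{Background on canonical forms and abelian covers}\label{section.background}

From now on we assume $p\neq 5$. We will compute canonical forms at the level of function fields, so that we never need to resolve the singularities of a cover. In this section we recall the standard facts that make this possible.

\begin{notation}
Let $M$ be a function field.
\begin{enumerate}
\item $\Omega^2_M$ is the one-dimensional $M$-vector space of rational $2$-forms. We denote by $H(M)\subset\Omega^2_M$ the $k$-vector space of forms that are regular on one, hence on every, model of $M$. If $M$ is rational, then $H(M)=0$.
\item A \emph{prime divisor} of $M$ is the valuation defined by an irreducible curve on some model. Starting from any model, each prime divisor appears as a curve after finitely many blowups of points.
\item If $M'/M$ is finite and separable, then $\Omega^2_{M'}=M'\otimes_M\Omega^2_M$. We set $\Tr_{M'/M}(f\theta)=\Tr_{M'/M}(f)\,\theta$ for $f\in M'$ and $\theta\in\Omega^2_M$.
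\end{enumerate}
\end{notation}

\begin{lemma}\label{lemma.trace}
Let $M'/M$ be a finite separable extension of function fields. Then $H(M)\subset H(M')$ and $\Tr_{M'/M}H(M')\subset H(M)$.
\end{lemma}

\begin{proof}
The first inclusion is the pull-back of regular forms. For the second, let $Z$ be a model of $M$ and let $\pi:Z'\longrightarrow Z$ be its normalization in $M'$. After removing finitely many points of $Z$, the morphism $\pi$ is finite and flat and $Z'$ is smooth. There, $\Tr_{M'/M}$ induces the trace map $\pi_*\omega_{Z'}\longrightarrow\omega_Z$ (see \cite[\S 16]{Kunz}). A $2$-form that is regular outside finitely many points of $Z$ is regular.
\end{proof}

\noindent Note that Lemma~\ref{lemma.trace} allows wild ramification. This is why $p=2$ needs no separate treatment below.

\begin{notation}\label{notation.a}
Let $L/K$ be an abelian extension of function fields whose group has exponent $5$. Let $\eta=w\theta$ be a nonzero form, with $w\in L$, $w^5\in K$ and $\theta\in\Omega^2_K$. For a prime divisor $E$ of $K$ we set
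\[
a_E(\eta)=\tfrac15\ord_E(w^5)+\ord_E(\theta)+1 .
\]
If $E$ is the exceptional curve of the blowup of a point $P$ of a model of $K$, then
\begin{equation}\label{eq.blowup}
a_E(\eta)=2+\sum_C\,(a_C(\eta)-1)\mult_PC,
\end{equation}
where $C$ runs over the irreducible curves of that model.
\end{notation}

\begin{lemma}\label{lemma.criterion}
With Notation~\ref{notation.a}, the following holds:
\begin{enumerate}
\item $\eta\in H(L)$ if and only if $a_E(\eta)>0$ for every prime divisor $E$ of $K$.
\item Let $Y$ be a model of $K$ on which the curves $C$ with $a_C(\eta)\ne 1$ form a simple normal crossing divisor. If $a_C(\eta)>0$ for every irreducible curve $C$ of $Y$, then $\eta\in H(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The prime divisors of $L$ are the extensions of those of $K$. Let $E'$ lie over $E$ with ramification index $e$. Since $p\ne5$, the ramification is tame, so
\[
\ord_{E'}(\eta)+1=e\,a_E(\eta).
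\]
As $\ord_{E'}(\eta)$ is an integer, it is nonnegative if and only if $a_E(\eta)>0$. This proves (1).

\smallskip
\noindent Now we prove (2). If we blow up a point of $Y$, then \eqref{eq.blowup} gives one of the values $2$, $1+a_C(\eta)$ or $a_C(\eta)+a_{C'}(\eta)$, which are all positive. Thus the blowup again satisfies the hypotheses of (2). By induction $a_E(\eta)>0$ for every prime divisor $E$, and we conclude by (1).
\end{proof}

\noindent We end this section with an elementary criterion for rationality.

\begin{lemma}\label{lemma.rational}
Let $K=k(s,z)$ be a rational function field. Let $w^5=s^nf(z)$, where $f\in k(z)^*$ and $n$ is prime to $5$. Then $K(w)$ is rational.
\end{lemma}

\begin{proof}
Choose integers $a,b$ with $an+5b=1$ and put $r=w^as^b$. Then $s=r^5f^{-a}$ and $w=r^nf^{b}$, so $K(w)=k(r,z)$.
\end{proof}

\section{A cover with group $\mathbb Z_5\times\mathbb Z_5$ branched along the graph of Frobenius}\label{section.cover}

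In this section we introduce the cover and compute those eigenspaces of its canonical forms that we will need in Section~\ref{section.degree10}.

\subsection{The cover and its involution}

\begin{notation}\label{notation.cover}
Let $q$ be a power of $p$, let $K=k(t,x)$ and let $\lambda=t^q$. We set
\begin{equation}\label{eq.cover}
U=\frac{\lambda^3\,x\,(x-1)^2}{(x-\lambda)^2},\qquad V=\frac{(x-1)(x-\lambda)}{x},
\end{equation}
and $L=K(u,v)$, where $u^5=U$ and $v^5=V$.
\end{notation}

\noindent The orders of $U$ along the lines $x=0$ and $x=1$ are $(1,2)$, and those of $V$ are $(-1,1)$. These vectors are independent modulo $5$, so $L/K$ is abelian with group $\mathbb Z_5\times\mathbb Z_5$. The order of this group is prime to $p$. Hence $H(L)$ splits into eigenspaces:
\begin{equation}\label{eq.splitting}
H(L)=\bigoplus_{i,j\in\mathbb Z_5}H_{ij},\qquad H_{ij}=H(L)\cap u^iv^j\,\Omega^2_K .
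\end{equation}

\begin{lemma}\label{lemma.involution}
There is an involution $\iota$ of $L$ over $k$ such that
\[
\iota(t)=t,\qquad \iota(x)=\lambda/x,\qquad \iota(u)=\lambda/u,\qquad \iota(v)=v .
\]
It maps $H_{ij}$ onto $H_{-i,j}$. It preserves $K(u)$ and $K(v)$, and $K(v)^\iota=k(t,v)$.
\end{lemma}

\begin{proof}
The first two formulae define an involution of $K$, for which
\[
\iota(x-1)=-\frac{x-\lambda}{x},\qquad \iota(x-\lambda)=-\frac{\lambda(x-1)}{x}.
\]
Substituting in \eqref{eq.cover} we get $\iota(U)=\lambda^5/U$ and $\iota(V)=V$. Therefore $\iota$ extends to $L$ as stated. It preserves $H(L)$ and sends $u^iv^jK$ to $u^{-i}v^jK$.

\smallskip
\noindent Finally, $x^2-(1+\lambda+v^5)x+\lambda=0$, so $[K(v):k(t,v)]\le 2$. Since $\iota$ fixes $k(t,v)$ and moves $x$, we have $K(v)^\iota=k(t,v)$.
\end{proof}

\subsection{The eigenspaces $H_{ij}$ with $i,j\neq 0$}

\begin{prop}\label{prop.mixed}
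If $i$ and $j$ are both nonzero in $\mathbb Z_5$, then $K(u^iv^j)$ is rational and $H_{ij}=0$.
\end{prop}

\begin{proof}
The field $K(u^iv^j)$ depends only on $j/i\in\{\pm1,\pm2\}$, and $\iota$ changes the sign of $j/i$. So, to prove rationality, it suffices to consider two cases.

\smallskip
\noindent\underline{\emph{Case 1}}: $j/i=2$. By \eqref{eq.cover},
\[
(uv^2)^5=t^{3q}\,\frac{(x-1)^4}{x}.
\]
Since $3q$ is prime to $5$, the field $K(uv^2)$ is rational by Lemma~\ref{lemma.rational}.

\smallskip
\noindent\underline{\emph{Case 2}}: $j/i=1$. Put
\[
s=\frac{t}{t-1},\qquad z=\frac{x-1}{\lambda-1},
\]
so that $K=k(s,z)$ and $x-\lambda=(\lambda-1)(z-1)$. By \eqref{eq.cover},
\[
(uv)^5=\frac{\lambda^3(x-1)^3}{x-\lambda}=\lambda^3(\lambda-1)^2\,\frac{z^3}{z-1}.
\]
Because $q$ is a power of the characteristic,
\begin{equation}\label{eq.Frobenius}
\frac{\lambda}{\lambda-1}=s^q .
\end{equation}
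Hence
\[
\Big(\frac{uv}{\lambda-1}\Big)^5=s^{3q}\,\frac{z^3}{z-1},
\]
and $K(uv)$ is rational by Lemma~\ref{lemma.rational}.

\smallskip
\noindent Now let $\eta\in H_{ij}$ and let $M=K(u^iv^j)$. Since $\eta\in\Omega^2_M$, we have $\Tr_{L/M}\eta=5\eta$. By Lemma~\ref{lemma.trace}, this form lies in $H(M)=0$. Thus $\eta=0$.
\end{proof}

\subsection{The eigenspaces $H_{10}$ and $H_{20}$}

\begin{notation}\label{notation.theta}
We set
\[
\theta=\frac{dx}{x(x-1)}\wedge\frac{dt}{t},\qquad I=\{n\in\mathbb Z \mid q/5<n<2q/5\},\qquad N=\#I .
\]
If $q=5m+1$ or $5m+2$, then $N=m$. If $q=5m+3$ or $5m+4$, then $N=m+1$. Thus $N$ is the integer nearest to $q/5$, and $N\ge 2$ if $q\ge 8$.
\end{notation}

\begin{prop}\label{prop.pure}
The forms $t^{-n}u\theta$, $n\in I$, are a basis of $H_{10}$. The forms $t^{\,n-q}u^2\theta$, $n\in I$, are a basis of $H_{20}$.
\end{prop}

\begin{proof}
Let $i\in\{1,2\}$ and let $\eta=hu^i\theta$, with $h\in K^*$. We have to decide for which $h$ the form $\eta$ is regular.

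On $\mathbb P^1\times\mathbb P^1$, with coordinates $(t,x)$, let $F_c$ be the fiber $t=c$, let $D_c$ be the section $x=c$ and let $\Gamma$ be the section $x=t^q$. From \eqref{eq.cover} we get the following values of $a_C$:
\begin{equation}\label{eq.table}
\renewcommand*{\arraystretch}{1.3}
\begin{array}{c|cccc|ccc}
 & D_0 & D_1 & D_\infty & \Gamma & F_0 & F_1 & F_\infty\\ \hline
\theta & 0&0&1&1&0&1&0\\
u\theta & 1/5&2/5&4/5&3/5&3q/5&1&-q/5\\
u^2\theta & 2/5&4/5&3/5&1/5&6q/5&1&-2q/5
\end{array}
\end{equation}
For every other irreducible curve $C$ of $\mathbb P^1\times\mathbb P^1$ the value is $1$. We divide the rest of the proof into three steps.

\smallskip
\noindent\underline{\emph{Step 1}}: If $\eta$ is regular, then $h\in k[t,t^{-1}]$.

\noindent Let $C$ be an irreducible curve other than $F_0$ and $F_\infty$. Then $a_C(u^i\theta)\le 1$, while $\ord_Ch+a_C(u^i\theta)>0$ by Lemma~\ref{lemma.criterion} (1). So $h$ has no poles outside $F_0\cup F_\infty$, which proves the claim.

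\smallskip
\noindent\underline{\emph{Step 2}}: A model with normal crossings.

\noindent Assume from now on $h\in k[t,t^{-1}]$. Let $B$ be the union of the seven curves of \eqref{eq.table} and of the fibers on which $h$ vanishes. The four sections are transverse to all fibers. For $c\in\{0,1,\infty\}$, the curve $\Gamma$ meets $D_c$ only at $P_c=(c,c)$. Thus $B$ has simple normal crossings away from $P_0,P_1,P_\infty$.

At these three points take as local coordinates $(\tau,\xi)$ the pairs $(t,x)$, $(t-1,x-1)$ and $(1/t,1/x)$ respectively. In each case $F_c$, $D_c$ and $\Gamma$ are given by $\tau=0$, $\xi=0$ and $\xi=\tau^q$. We blow up $P_c$, and then the common point of the strict transforms of $D_c$ and $\Gamma$, making $q$ blowups in all. On the resulting model $Y$, the reduced preimage of $B$ has simple normal crossings.

Let $E_{c,1},\dots,E_{c,q}$ be the successive exceptional curves over $P_c$ and put $E_{c,0}=F_c$. The center of the $r$-th blowup lies on exactly three components of the preimage of $B$, namely $E_{c,r-1}$, $D_c$ and $\Gamma$, and all three are smooth. By \eqref{eq.blowup},
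\begin{equation}\label{eq.chain}
a_{E_{c,r}}(\eta)=a_{F_c}(\eta)+r\,\big(a_{D_c}(\eta)+a_\Gamma(\eta)-1\big),\qquad 0\le r\le q.
\end{equation}
On all the remaining curves $C$ of $Y$, $a_C(\eta)$ is positive. So, by Lemma~\ref{lemma.criterion}, $\eta$ is regular if and only if all the numbers \eqref{eq.chain} are positive.

\smallskip
\noindent\underline{\emph{Step 3}}: The inequalities.

\noindent By \eqref{eq.table}, the numbers \eqref{eq.chain} are
\[
\renewcommand*{\arraystretch}{1.5}
\begin{array}{c|ccc}
 & c=0 & c=1 & c=\infty\\ \hline
i=1 & \ord_0h+\frac{3q-r}{5} & \ord_1h+1 & \ord_\infty h-\frac{q-2r}{5}\\
i=2 & \ord_0h+\frac{6q-2r}{5} & \ord_1h+1 & \ord_\infty h-\frac{2q+r}{5}
\end{array}
\]
The middle column is always positive.

For $i=1$, the conditions are $\ord_0h>-2q/5$ and $\ord_\infty h>q/5$. They say that $h$ is a linear combination of the $t^{-n}$ with $n\in I$.

For $i=2$, the conditions are $\ord_0h>-4q/5$ and $\ord_\infty h>3q/5$. They say that $h$ is a linear combination of the $t^{-n'}$ with $3q/5<n'<4q/5$, that is, with $q-n'\in I$.
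\end{proof}

\section{Canonical maps of degree $10$}\label{section.degree10}

In this last section we pass to the quotient by $\iota$ and prove the main result. We keep Notations~\ref{notation.cover} and \ref{notation.theta} and set
\[
\omega_1=u\theta+\iota(u\theta),\qquad \omega_2=u^2\theta+\iota(u^2\theta).
\]
These are rational $2$-forms of the fixed field $L^\iota$.

\subsection{The canonical forms of the quotient}

\begin{prop}\label{prop.basis}
The $2N$ forms $t^{-n}\omega_1$ and $t^{\,n-q}\omega_2$, $n\in I$, are a basis of $H(L^\iota)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma.trace}, the trace $\eta\mapsto\eta+\iota\eta$ defines a map
\begin{equation}\label{eq.trace}
H_{10}\oplus H_{20}\longrightarrow H(L^\iota).
\end{equation}
It is injective, since $\iota$ sends $H_{10}\oplus H_{20}$ to $H_{40}\oplus H_{30}$. By Proposition~\ref{prop.pure}, it suffices to see that it is surjective.

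\smallskip
\noindent Let $\eta\in H(L^\iota)$. Then $\eta\in H(L)$ so, by \eqref{eq.splitting} and Proposition~\ref{prop.mixed},
\[
\eta=\eta_0+\eta_1+\eta_2+\eta_3+\eta_4,
\]
with $\eta_0\in\bigoplus_jH_{0j}$ and $\eta_i\in H_{i0}$ for $1\le i\le 4$. The fields $L^\iota$ and $K(v)$ have degrees $5$ and $2$ over $K(v)^\iota$, so $L=L^\iota\otimes_{K(v)^\iota}K(v)$. Therefore
\[
5\eta_0=\Tr_{L/K(v)}\eta=\Tr_{L^\iota/K(v)^\iota}\eta .
\]
By Lemma~\ref{lemma.trace}, the last form lies in $H(K(v)^\iota)$. This space is zero, because $K(v)^\iota$ is rational by Lemma~\ref{lemma.involution}. Hence $\eta_0=0$.

Since $\iota\eta=\eta$, we have $\eta_4=\iota\eta_1$ and $\eta_3=\iota\eta_2$. So $\eta$ is the image of $\eta_1+\eta_2$ under \eqref{eq.trace}.
\end{proof}

\subsection{The degree of the canonical map}

\begin{lemma}\label{lemma.genus2}
The function $g=\omega_2/\omega_1$ lies in $K(u)^\iota$ and is transcendental over $k(t)$. The extension $K(u)^\iota/k(t,g)$ is separable of degree $2$.
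\end{lemma}

\begin{proof}
Both $\omega_1$ and $\omega_2$ are $\iota$-invariant forms of $K(u)$, so $g\in K(u)^\iota$. Let $\kappa$ be an algebraic closure of $k(t)$. Since $U$ has a simple zero at $x=0$, the ring $K(u)\otimes_{k(t)}\kappa$ is a field. Thus we may check the remaining claims after extending scalars from $k(t)$ to $\kappa$.

\smallskip
\noindent Let $\widetilde C$ be the smooth projective curve over $\kappa$ with equation $u^5=U$, and let $C=\widetilde C/\iota$. The curve $\widetilde C$ is a cyclic cover of $\mathbb P^1$ of degree $5$, branched at the four distinct points $0,1,\infty,\lambda$, so it has genus $4$. Consider the $1$-forms
\[
\rho_i=u^i\,\frac{dx}{x(x-1)},\qquad i=1,2 .
\]
At the points over $0,1,\infty,\lambda$, the orders of $\rho_1$ are $0,1,3,2$ and those of $\rho_2$ are $1,3,2,0$. Neither has poles elsewhere, so both are regular.

Their traces $\rho_1+\iota\rho_1$ and $\rho_2+\iota\rho_2$ are then regular on $C$. They are linearly independent, because $\rho_1,\rho_2,\iota\rho_2,\iota\rho_1$ belong to four different characters of $\mathbb Z_5$. So $C$ has genus at least $2$. On the other hand, $\widetilde C\longrightarrow C$ is separable of degree $2$, so the Riemann--Hurwitz formula shows that $C$ has genus at most $2$.

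\smallskip
\noindent Since $\iota$ fixes $t$, we have $\omega_i=(\rho_i+\iota\rho_i)\wedge dt/t$. Thus $g$ is the quotient of the two elements of a basis of $H^0(\omega_C)$, that is, the canonical map of a curve of genus $2$. It has degree $2$, and it is separable because $C$ is not rational.
\end{proof}

\begin{theorem}\label{thm.main}
Let $k$ be an algebraically closed field of characteristic $p>0$, $p\neq5$. Let $q\ge 8$ be a power of $p$ and let $N$ be the integer nearest to $q/5$. Then $L^\iota$ is the function field of a minimal surface of general type $X_q$, and the following holds:
\begin{enumerate}
\item $p_g(X_q)=2N$.
\item The canonical image of $X_q$ is the rational normal scroll of degree $2N-2$ obtained by embedding $\mathbb P^1\times\mathbb P^1$ in $\mathbb P^{2N-1}$ by $|\mathcal O(N-1,1)|$.
\item The canonical map of $X_q$ is separable of degree $10$.
\end{enumerate}
\end{theorem}

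\begin{proof}
Let $X$ be a model of $L^\iota$. By Proposition~\ref{prop.basis}, $p_g(X)=2N$. Let $n_0$ and $n_1$ be the least and the greatest elements of $I$, and put $y=t^{\,n_0+n_1-q}g$. Dividing the basis of Proposition~\ref{prop.basis} by $t^{-n_1}\omega_1$, we see that the canonical map of $X$ is
\[
(1:t:\dots:t^{N-1}:y:ty:\dots:t^{N-1}y).
\]
By Lemma~\ref{lemma.genus2}, $t$ and $y$ are algebraically independent. Since $N\ge2$, the image is the scroll described in (2), and its function field is $k(t,y)=k(t,g)$. In particular, $X$ is of general type. Its minimal model $X_q$ has the same canonical forms, so (1) and (2) are proved.

\smallskip
\noindent Now we prove (3). The involution $\iota$ is nontrivial on $K(u)$, so
\[
[L^\iota:K(u)^\iota]=[L:K(u)]=5 .
\]
This extension is separable, since $p\ne5$. Together with Lemma~\ref{lemma.genus2}, this shows that $L^\iota/k(t,g)$ is separable of degree $10$.
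\end{proof}

\begin{corollary}\label{cor.main}
Let $p\neq5$.
\begin{enumerate}
\item We have $10\le d_\infty(k)\le 12$. In particular, no lower bound on $p_g$ forces the degree of a separable canonical map over $k$ to be at most $9$.
\item If $q\ge 73$, then $K_{X_q}^2>9\chi(\mathcal O_{X_q})$, so $X_q$ has no projective lifting to characteristic $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{thm.main}, by letting $q$ go to infinity, and from Proposition~\ref{prop.bound}. If $q\ge 73$, then $p_g\ge30$, so \eqref{eq.bound} gives
\[
K_{X_q}^2\ge 10(p_g-2)>9(p_g+1)\ge 9\chi(\mathcal O_{X_q}).
\]
The generic fiber of a lifting would have the same $K^2$ and $\chi$. It would be of general type, since $K^2>9$, and it would contradict the Bogomolov--Miyaoka--Yau inequality.
\end{proof}

\begin{remark}
Equations \eqref{eq.cover} also make sense over $\mathbb C$, for any exponent $q$ prime to $5$, and Lemma~\ref{lemma.involution} and Case 1 of Proposition~\ref{prop.mixed} remain valid. However, \eqref{eq.Frobenius} is then false for $q>1$. The polynomial $\lambda-1$ has $q$ distinct roots, and Lemma~\ref{lemma.rational} no longer applies to $K(uv)$. This is why the construction does not contradict the theorems of Beauville and Xiao.
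\end{remark}

\end{document}
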